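\documentclass{article}

\usepackage{amsmath,amssymb,enumerate}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\fin}{{\rm fin}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\prf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hspace*{\fill}$\square$\par\medskip}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Poisson's equation and the Hecke module of\\ higher order cusp forms}
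\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
A short proof is given of Deitmar's theorem that the completed Hecke module of second order cusp forms of weight two is a tensor product of spaces of classical forms.
It uses neither a dimension formula nor automorphic representations.
The argument is extended to all weights and orders, which answers a question of Deitmar.
The absence of irreducible submodules is derived from Hecke's mean square bound.

\section*{Introduction}

Modular forms of higher order arose from Eisenstein series with modular symbols \cite{CDO} and from percolation theory \cite{KZ}.
Their dimensions were computed in \cite{DO,DS}, their relation to iterated integrals was studied in \cite{DSr,Sr}, and a Hecke theory for them was begun in \cite{DD}.

Let $\Gr S_{k,q}$ be the space of cusp forms of weight $k$ and order $q$ modulo those of lower order, in the limit over all congruence subgroups.
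Lowering the order gives an isometry
$$
\psi:\Gr S_{k,q}\ \hookrightarrow\ (S_2\oplus\ol{S_2})^{\otimes(q-1)}\otimes S_k.
$$
The main theorem of Deitmar's paper \cite[Theorem 1.4.2]{De} says that for $k=q=2$ this map becomes an isomorphism after Hilbert space completion.
His proof, the only one known to us, starts from the dimension formula of \cite{DO,DS}, which was obtained by continuing twisted Poincar\'e series through the spectral expansion of the Laplacian.
The formula leaves a cokernel of dimension at most one, and this is excluded by decomposing the adelic cuspidal spectrum.

Our proof is in Section \ref{sec:main} and has two steps.
Let $\al$ be a harmonic and $f\,dz$ a holomorphic differential on a compact modular curve.
If $\int\al\wedge f\,dz=0$, we solve Poisson's equation $d\partial u=-\al\wedge f\,dz$, and then
$$
F(z)=f(z)\int_i^z\al+\frac{\partial u}{\partial z}
$$
is a preimage of $\al\otimes f$.
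In general we take an orthonormal sequence $(e_n)$ of cusp forms of higher level.
For a suitable constant $c$ the first step applies to all the tensors $(\al+\ol{e_n})\otimes(f-ce_n)$, and their averages converge to $\al\otimes f$.
The only analytic input is the Hodge decomposition on a compact Riemann surface, which already underlies the definition of $\psi$.

The correction term in the first step is the familiar one from Chen's iterated integrals \cite{Ch}; see \cite{Ha,Hai} for harmonic forms on a curve.
For holomorphic $\al$ it is absent, and the formula is that of \cite[Lemma 1.5.1]{De}.
Another construction of second order forms without Poincar\'e series, for $\Ga_0(N)$ and by way of weakly holomorphic forms, is due to Diamantis \cite{Di}.
The second step makes explicit the fact that the identity of an infinite-dimensional space is not a Hilbert--Schmidt operator, which also enters at the end of Deitmar's proof.

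The remaining sections are not needed for the main theorem.
In Section \ref{sec:all} the same two steps show that $\psi$ becomes an isomorphism for all $k$ and $q$, a question left open in \cite{De}.
In the second part we give a direct proof of the other principal assertion of \cite{De} about this module, namely that it has no irreducible subrepresentation for $q\ge2$.
The analysis of $p$-adic trilinear forms is replaced there by the generating series of the Hecke operators at one prime.

\section{Higher order cusp forms}
\subsection{Generalities}
Let $\CG=\PGL_2(\Q)^+$ and $\Ga=\PSL_2(\Z)$.
As in \cite{De}, a \emph{congruence subgroup} is a subgroup $\Sigma\subset\Ga$ containing a finite intersection of $\CG$-conjugates of $\Ga$.
Examples are $\Ga_0(N)$ and $\Ga(2)$, and every such $\Sigma$ contains some $\Ga(N)$.
The proofs are unchanged if one admits all subgroups containing some $\Ga(N)$.

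Let $k\ge2$ be even.
The group $\CG$ acts on functions on the upper half plane $\HH$ by $F|_kg(z)=(\det g)^{k/2}(cz+d)^{-k}F(gz)$, where $g=\smat abcd$.
We extend this to the group ring, and write $gF=F|_kg^{-1}$ for the associated left action.
The space $S_{k,q}(\Sigma)$ consists of the holomorphic functions $F$ on $\HH$ such that
\begin{itemize}
\item $F|_k(\ga_1-1)\cdots(\ga_q-1)=0$ for all $\ga_1,\dots,\ga_q\in\Sigma$,
\item $F|_k\ga=F$ for all parabolic $\ga\in\Sigma$, and
\item for each $\sigma\in\Ga$ there is $A>0$ with $F|_k\sigma(x+iy)=O(e^{-Ay})$ on $\{y>1\}$.
\end{itemize}
Thus $S_{k,0}(\Sigma)=0$, and $S_{k,1}(\Sigma)=S_k(\Sigma)$ is the classical space of cusp forms.
Put $\Gr S_{k,q}(\Sigma)=S_{k,q}(\Sigma)/S_{k,q-1}(\Sigma)$.

Let $X_\Sigma$ be the compactification of $\Sigma\backslash\HH$.
By $f+\ol g\mapsto f\,dz+\ol g\,d\ol z$ we identify
$$
H(\Sigma)=S_2(\Sigma)\oplus\ol{S_2(\Sigma)}
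$$
with the space of harmonic $1$-forms on $X_\Sigma$.
The periods $\al(\ga)=\int_z^{\ga z}\al$ identify it further with the space of homomorphisms $\Sigma\to\C$ vanishing on parabolic elements.
This is the Eichler--Shimura isomorphism in weight two \cite[Chapter 8]{Sh}.

For $F\in S_{k,q}(\Sigma)$ the function $F|_k(\ga_1-1)\cdots(\ga_{q-1}-1)$ lies in $S_k(\Sigma)$.
It is additive in each $\ga_j$, since $\ga\ga'-1=(\ga-1)+(\ga'-1)+(\ga-1)(\ga'-1)$.
It is zero if some $\ga_j$ is parabolic, since conjugation preserves parabolic elements.
It is zero for all arguments exactly when $F\in S_{k,q-1}(\Sigma)$.
As $\Sigma$ is finitely generated, we obtain an injection
$$
\psi:\Gr S_{k,q}(\Sigma)\hookrightarrow H(\Sigma)^{\otimes(q-1)}\otimes S_k(\Sigma),
$$
where $\psi(F)=\al_1\otimes\dots\otimes\al_{q-1}\otimes f$ means
\begin{equation}\label{eq:psi}
F|_k(\ga_1-1)\cdots(\ga_{q-1}-1)=\al_1(\ga_1)\cdots\al_{q-1}(\ga_{q-1})\,f.
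\end{equation}
This construction commutes with shrinking $\Sigma$, and with replacing $(F,\Sigma)$ by $(F|_kg,g^{-1}\Sigma g)$ for $g\in\CG$.
Write $S_k$, $H$ and $\Gr S_{k,q}$ for the direct limits over all $\Sigma$.
Then $\psi$ is a $\CG$-equivariant injection $\Gr S_{k,q}\hookrightarrow H^{\otimes(q-1)}\otimes S_k$.

The Petersson product
$$
\ip{f,g}=\frac1{[\Ga:\Sigma]}\int_{\Sigma\backslash\HH}f\,\ol g\,y^{k-2}\,dx\,dy
$$
is independent of $\Sigma$ and $\CG$-invariant.
It induces inner products on the orthogonal sum $H=S_2\oplus\ol{S_2}$ and on the tensor products.
The inner product on $\Gr S_{k,q}$ is defined as the pullback under $\psi$.
We denote Hilbert completions by a hat, and tensor products of Hilbert spaces are understood to be completed.

Let $\bar\CG$ be the completion of $\CG$ with respect to the congruence subgroups.
Every vector of the direct limits is fixed by a congruence subgroup, so the actions extend to continuous unitary representations of $\bar\CG$.
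By construction, therefore,
$$
\psi:\widehat{\Gr S}_{k,q}\to\widehat H^{\otimes(q-1)}\otimes\widehat S_k
$$
is a $\bar\CG$-equivariant isometry, and only its surjectivity is in question.

\medskip
{\bf Remark.}
In \cite{De} the group $\bar\CG$ is identified with $\PGL_2(\A_\fin)$, and the main theorem is written in that notation.
Strictly speaking, $\bar\CG$ is the closure of $\CG$ in $\PGL_2(\A_\fin)$.
This is a proper subgroup, as $\chi\circ\det$ is trivial on it for every quadratic idele class character $\chi$.
We keep the notation $\bar\CG$ for the group that acts.
Unitary induction carries the isomorphisms below to isomorphisms of representations of $\PGL_2(\A_\fin)$.

\subsection{Weight two and order two}\label{sec:main}
We recall three classical facts about $X=X_\Sigma$.

\emph{Poisson's equation.}
Every smooth $2$-form on $X$ with integral zero equals $d\partial u$ for a smooth function $u$ on $X$.
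Indeed, it equals $d\beta$ for some $\beta$ by de Rham's theorem.
The Hodge decomposition \cite[\S19]{Fo} gives $\beta=\al+\partial v+\ol\partial v'$ with $\al$ harmonic, and so $d\beta=d\partial(v-v')$.

\emph{Cusps.}
For $\sigma\in\Ga$, a coordinate of $X$ at the cusp $\sigma\infty$ is given by $t(\sigma z)=e^{2\pi iz/w}$, where $w$ is the width.
Call a smooth function or form on $\HH$ \emph{regular} if on each region $\sigma\{y>1\}$ it is the pullback of a smooth one on the $t$-disc, center included.
Pullbacks from $X$ are regular.
So are primitives of closed regular $1$-forms, because the disc is simply connected.
If $F\,dz$ is regular, then $F|_2\sigma=O(e^{-2\pi y/w})$, because $dt=(2\pi i/w)\,t\,dz$.

\emph{The intersection form.}
The alternating bilinear form
$$
B(\al,\beta)=\frac1{2i\,[\Ga:\Sigma]}\int_X\al\wedge\beta
$$
on $H$ is independent of $\Sigma$.
It vanishes on $S_2\times S_2$ and on $\ol{S_2}\times\ol{S_2}$, and $B(\ol g,f)=\ip{f,g}$ for $f,g\in S_2$.

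\begin{theorem}[Deitmar]\label{thm:main}
The order-lowering map
$$
\psi:\widehat{\Gr S}_{2,2}\ \to\ \left(\widehat S_2\oplus\widehat{\ol{S_2}}\right)\otimes\widehat S_2
$$
is an isomorphism of unitary representations of $\bar\CG$.
\end{theorem}

\prf
The image is closed, so it suffices to show that it contains $\al\otimes f$ for all $\Sigma$ and all $\al\in H(\Sigma)$, $f\in S_2(\Sigma)$.

Suppose first that $B(\al,f)=0$.
Solve $d\partial u=-\al\wedge f\,dz$ on $X_\Sigma$, let $h$ be a primitive of $\al$ on $\HH$, and define $F$ on $\HH$ by
$$
F\,dz=hf\,dz+\partial u.
$$
This form is closed, so $F$ is holomorphic.
It is regular, so $F$ decays exponentially at every cusp.
Since $f\,dz$ and $\partial u$ are $\Sigma$-invariant, we have
$$
F|_2(\ga-1)=(h\circ\ga-h)f=\al(\ga)f
$$
for $\ga\in\Sigma$, and this is zero for parabolic $\ga$.
Hence $F\in S_{2,2}(\Sigma)$ and $\psi(F)=\al\otimes f$.

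Now let $c=B(\al,f)$ be arbitrary.
The space $S_2$ is infinite-dimensional, since for $0\ne g\in S_2(\Ga_0(11))$ the forms $g(nz)$, $n\ge1$, have distinct orders at $\infty$.
So $S_2$ contains an orthonormal sequence $(e_n)$ orthogonal to the finite-dimensional space $S_2(\Sigma)$.
Then
$$
B(\al+\ol{e_n},\,f-ce_n)=c-c=0.
$$
By the first case, applied to a smaller group, the image of $\psi$ contains
\begin{equation}\label{eq:perturb}
(\al+\ol{e_n})\otimes(f-ce_n)=\al\otimes f+r_n,
\end{equation}
where $r_n=\ol{e_n}\otimes f-c\,\al\otimes e_n-c\,\ol{e_n}\otimes e_n$.
The $r_n$ are pairwise orthogonal and all have the same norm.
So $(r_1+\dots+r_n)/n\to0$, and the averages of the tensors \eqref{eq:perturb} converge to $\al\otimes f$.
\qed

\subsection{Arbitrary weight and order}\label{sec:all}
The question in \cite[Section 1.4]{De} has an affirmative answer.

\begin{theorem}\label{thm:all}
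For every even $k\ge2$ and every $q\ge1$ the map
$$
\psi:\widehat{\Gr S}_{k,q}\ \to\ \left(\widehat S_2\oplus\widehat{\ol{S_2}}\right)^{\otimes(q-1)}\otimes\widehat S_k
$$
is an isomorphism of unitary representations of $\bar\CG$.
\end{theorem}

\prf
We replace the primitive $h$ by iterated primitives.
The recursion in the next lemma is a form of Chen's flat connection \cite{Ch}, compare \cite[Section 5]{Ka}.
Its solvability is an instance of the vanishing of Massey products on K\"ahler manifolds \cite{DGMS}, which on a curve can be seen directly.

\begin{lemma}\label{lem:iter}
Let $\al_1,\dots,\al_r\in H(\Sigma)$ satisfy $B(\al_j,\al_{j+1})=0$ for $1\le j<r$.
Then there are regular functions $h_0=1,h_1,\dots,h_r$ on $\HH$, invariant under the parabolic elements of $\Sigma$, such that for $1\le j\le r$ and $\ga_1,\dots,\ga_j\in\Sigma$,
\begin{enumerate}[\rm (a)]
\item $\ol\partial h_j=h_{j-1}\al_j^{0,1}$, where $\al_j^{0,1}$ is the antiholomorphic part of $\al_j$,
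\item $d\bigl(h_j|_0(\ga_1-1)\cdots(\ga_{j-1}-1)\bigr)=\al_1(\ga_1)\cdots\al_{j-1}(\ga_{j-1})\,\al_j$,
\item $h_j|_0(\ga_1-1)\cdots(\ga_j-1)=\al_1(\ga_1)\cdots\al_j(\ga_j)$.
\end{enumerate}
\end{lemma}

\prf
By induction on $j-i$ we construct $1$-forms $\al_{ij}$ on $X_\Sigma$, for $0\le i<j\le r$, such that $\al_{j-1,j}=\al_j$, all other $\al_{ij}$ have the form $\partial u$, and
\begin{equation}\label{eq:flat}
d\al_{ij}=-\sum_{i<m<j}\al_{im}\wedge\al_{mj}.
\end{equation}
We only have to check that the right hand side has integral zero.
For $j-i=2$ this is the hypothesis.
For $j-i>2$ each term is either $\partial u\wedge\partial u'=0$ or $\pm\al\wedge\partial u$ with $\al$ harmonic, and $\al\wedge\partial u=-d(u\,\al^{0,1})$ is exact.

Now define $h_1,\dots,h_r$ successively on $\HH$ by
$$
dh_j=\sum_{i<j}h_i\,\al_{ij}.
$$
The right hand side is regular, and it is closed by \eqref{eq:flat}, so $h_j$ exists and is regular.
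If $\ga\in\Sigma$ is parabolic, then by induction $dh_j$ is $\ga$-invariant.
So $h_j\circ\ga-h_j$ is constant, and it is zero by regularity at the fixed cusp of $\ga$.
Taking $(0,1)$-parts gives (a).
If (c) holds for all $i<j$, then $(\ga_1-1)\cdots(\ga_{j-1}-1)$ annihilates $h_0,\dots,h_{j-2}$ and maps $h_{j-1}$ to $\al_1(\ga_1)\cdots\al_{j-1}(\ga_{j-1})$.
As the $\al_{ij}$ are $\Sigma$-invariant, (b) follows for $j$.
Integrating (b) from $z$ to $\ga_jz$ gives (c) for $j$.
\qed

Consider a tensor $v=\al_1\otimes\dots\otimes\al_{q-1}\otimes f$ with $\al_j\in H(\Sigma)$ and $f\in S_k(\Sigma)$.
We may assume $\Sigma\subset\Ga(2)$, so that $\Sigma$ is torsion-free.
If $k=2$, put $r=q$ and $\al_q=f\,dz$.
If $k>2$, put $r=q-1$.
We show that $v$ is in the image of $\psi$ by induction on the number of $j<r$ with $B(\al_j,\al_{j+1})\ne0$, for all $\Sigma$ at once.

Suppose this number is zero, and let $h_j$ be as in Lemma \ref{lem:iter}.
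For $k=2$ the function $h_q$ is holomorphic by (a).
Its derivative $F$ satisfies \eqref{eq:psi} by (b), and the two conditions at the cusps follow from the regularity and parabolic invariance of $h_q$.

For $k>2$ let $K$ be the canonical bundle of $X_\Sigma$ and $C$ the divisor of cusps.
Then $f$ is a holomorphic section of $L=K^{\otimes k/2}\bigl((k/2-1)C\bigr)$.
In the frame $(dz)^{k/2}$, smooth sections of $L$ become $|_k$-invariant functions on $\HH$ which are $O(|t|)$ at each cusp.
Since $\deg K+\deg C$ is the area of $\Sigma\backslash\HH$ divided by $2\pi$, we have $\deg L>\deg K$.
Serre duality \cite[\S17]{Fo} gives $H^1(X_\Sigma,L)=0$, so by Dolbeault's theorem every smooth $L$-valued $(0,1)$-form is $\ol\partial$ of a smooth section.
Starting from $s_r=f$, choose smooth sections with $\ol\partial s_{j-1}=-\al_j^{0,1}s_j$, and put
$$
F=\sum_{j=0}^rh_js_j.
$$
By (a) we have $\ol\partial F=0$, and (c) gives \eqref{eq:psi}.
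Each summand is invariant under parabolic elements and decays exponentially at the cusps.
So in both cases $F\in S_{k,q}(\Sigma)$ and $\psi(F)=v$.

Suppose finally that $c=B(\al_j,\al_{j+1})\ne0$ for some $j<r$.
With $(e_n)$ as in the proof of Theorem \ref{thm:main}, replace $\al_j\otimes\al_{j+1}$ in $v$ by $(\al_j+\ol{e_n})\otimes(\al_{j+1}-ce_n)$.
This makes the $j$-th pairing zero, leaves the other pairings unchanged, and keeps the last factor holomorphic.
By induction the new tensors lie in the image of $\psi$.
By \eqref{eq:perturb} their averages converge to $v$.
\qed

\section{The Hecke module}
\subsection{Generalities}
Fix $N\ge1$ and a prime $p\equiv1\bmod N$, and put $a=\smat p001$.
In this section we compute with matrices and let $\Sigma=\Ga(N)\subset\SL_2(\Z)$.
Let $V$ be a unitary representation of $\CG$ and $P$ the orthogonal projection onto $V^\Sigma$.
For $g\in\CG$ the \emph{Hecke operator} $[g]$ on $V^\Sigma$ is given by $[g]v=Pgv$, which is the mean of $g'v$ over $g'\in\Sigma g\Sigma/\Sigma$.
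Its adjoint is $[g^{-1}]$.
The product $[g][g']$ is the mean of $[g\sigma g']$ over $\sigma\in\Sigma/\Ga(M)$, for $M$ sufficiently divisible.
Put
$$
T_p=\frac{p+1}{\sqrt p}\,[a],\qquad Y_n=p^{n/2}[a^n].
$$
The following relations are classical, compare \cite[Chapter 3]{Sh}.
We include the proof to fix the normalization.

\begin{lemma}\label{lem:hecke}
One has $T_pY_n=Y_{n+1}+Y_{n-1}$ for $n\ge1$.
The operator $T_p$ is self-adjoint and commutes with every $[g]$.
\end{lemma}

\prf
We use $\Ga(l)\Ga(m)=\Ga(\gcd(l,m))$.
Let $\Delta_n=\Sigma a^n\Sigma$.
Modulo $\Sigma$, any $\ga\in\SL_2(\Z)$ can be taken in $\Ga(p^n)$, and then $a^n\ga a^{-n}\in\ga\Sigma$.
Hence $\ga\Delta_n=\Delta_n\ga$, and $[\ga]$ commutes with $[a^n]$.
By the elementary divisor theorem it follows that $\Delta_n$ is the set of all primitive integral matrices of determinant $p^n$ that are $\equiv1\bmod N$.
In particular $pa^{-1}\in\Delta_1$, so $T_p$ is self-adjoint.

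For $\sigma\in\Sigma$ and $n\ge1$, the matrix $a\sigma a^n$ lies in $p\Delta_{n-1}$ if $p$ divides the lower right entry of $\sigma$, and in $\Delta_{n+1}$ otherwise.
Since $\Sigma$ maps onto $\SL_2(\Z/p\Z)$, the first case has proportion $1/(p+1)$.
So $(p+1)[a][a^n]=p[a^{n+1}]+[a^{n-1}]$, which is the recursion.

Let $d=\smat m001$ with $m\ge1$ prime to $p$.
From $\Sigma=\Ga(Np^n)\Ga(Nm)$ we get $[a^n][d]=[a^nd]$, and likewise $[d][a^n]=[a^nd]$.
Every $g\in\CG$ has a representative $\ga a^nd\ga'$ with $\ga,\ga'\in\SL_2(\Z)$.
Then $[g]=[\ga][a^n][d][\ga']$.
Each factor commutes with $[a]$, since by the recursion $[a^n]$ is a polynomial in $[a]$.
\qed

The next lemma is the standard criterion that a bounded resolvent excludes eigenvalues.
It spares us the explicit decomposition of local tensor products, for which see \cite{AR,CKS}.

\begin{lemma}\label{lem:cont}
Let $u\in V^\Sigma$ satisfy $\sum_{n\ge0}|\ip{Y_nu,u}|<\infty$.
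Then $u$ is orthogonal to every eigenvector of $T_p$ in $V^\Sigma$.
\end{lemma}

\prf
The recursion, together with $Y_0=1$ and $Y_1=\frac p{p+1}T_p$, gives
$$
(1-xT_p+x^2)\sum_{n\ge0}x^nY_n=1-\frac{xT_p}{p+1}
$$
for small $x\in\C$.
For small non-real $x$ and $\zeta=x+1/x$ it follows that
$$
\ip{(\zeta-T_p)^{-1}u,u}=\frac x{p-x^2}\Bigl((p+1)\sum_{n\ge0}\ip{Y_nu,u}\,x^n-\|u\|^2\Bigr).
$$
By analytic continuation this holds for all non-real $x$ with $|x|<1$.
There the right hand side is bounded, and $\zeta$ runs through all of $\C\smallsetminus\R$.
If $w$ is a unit eigenvector with eigenvalue $\la$ and $\zeta=\la+i\varepsilon$ with $\varepsilon>0$, then
$$
\bigl|\operatorname{Im}\ip{(\zeta-T_p)^{-1}u,u}\bigr|=\varepsilon\,\|(\zeta-T_p)^{-1}u\|^2\ \ge\ |\ip{u,w}|^2/\varepsilon.
$$
Letting $\varepsilon\to0$ we get $\ip{u,w}=0$.
\qed

\subsection{Irreducible subrepresentations}

\begin{theorem}\label{thm:irr}
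For even $k\ge2$ and $q\ge2$, the unitary representation of $\bar\CG$ on $\widehat{\Gr S}_{k,q}$ has no irreducible subrepresentation.
\end{theorem}

\prf
By means of $\psi$ we work in $V=\widehat H^{\otimes(q-1)}\otimes\widehat S_k$.
Suppose $W\subset V$ is an irreducible closed subrepresentation.
It is then also irreducible under the dense subgroup $\CG$.
Some tensor $u=f_1\otimes\dots\otimes f_q$, with each $f_j$ a cusp form or the conjugate of one, has a non-zero orthogonal projection $w$ to $W$.
Choose $\Sigma=\Ga(N)$ fixing all $f_j$.
The $T_p$ with $p\equiv1\bmod N$ are commuting self-adjoint operators on the finite-dimensional spaces of $\Sigma$-fixed forms.
So we may assume that $\|f_j\|=1$ and $T_pf_j=\la_j(p)f_j$ for all $j$ and all these $p$.

The vector $w\in W^\Sigma$ is an eigenvector of each $T_p$.
Indeed, for $0\ne v\in W^\Sigma$ the vectors $gv$ span a dense subspace of $W$, so the vectors $[g]v$ span a dense subspace of $W^\Sigma$.
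Thus the operators $[g]$ act irreducibly on $W^\Sigma$, and $T_p$ is a scalar there by Lemma \ref{lem:hecke} and Schur's Lemma.

\begin{lemma}\label{lem:prime}
There is a prime $p\equiv1\bmod N$ with $1+|\la_j(p)|<p^{1/4}$ for all $j$.
\end{lemma}

\prf
Let $f=\sum_{n\ge1}c(n)e^{2\pi inz/N}$ be whichever of $f_j$ and $\ol{f_j}$ is holomorphic, and let $l$ be its weight.
Its eigenvalues are the real numbers $\la_j(p)$.
Fix $m$ with $c(m)\ne0$.
The matrices $a$ and $\smat1{Nb}0p$, $0\le b<p$, represent $\Sigma\backslash\Delta_1$, and $\sqrt p\,T_pf$ is the sum of $f|_lg$ over these matrices $g$.
Comparing $m$-th coefficients gives
$$
\la_j(p)\,c(m)=p^{(1-l)/2}c(mp)\qquad\text{for }p\nmid m.
$$
As $y^{l/2}|f|$ is bounded, Parseval's identity at $y=1/M$ gives Hecke's bound $\sum_{n\le M}|c(n)|^2=O(M^l)$.
So $\sum_n|c(n)|^2n^{-l-1/4}$ converges, and therefore
$$
\sum_{p\equiv1\ (N)}p^{-5/4}\sum_{j=1}^q\la_j(p)^2<\infty.
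$$
By Dirichlet's theorem $\sum_{p\equiv1\ (N)}1/p$ diverges.
Hence $\sum_j\la_j(p)^2\le p^{1/4}$ for infinitely many of these primes, and any large one of them will do.
\qed

Fix such a prime.
By induction, the recursion in Lemma \ref{lem:hecke} gives $|\ip{Y_nf_j,f_j}|\le(1+|\la_j(p)|)^n$.
Now $\ip{Y_nv,v}=p^{n/2}\ip{a^nv,v}$ for every $\Sigma$-fixed vector $v$, and $\ip{a^nu,u}=\prod_j\ip{a^nf_j,f_j}$.
It follows that $|\ip{Y_nu,u}|\le\rho^n$, where
$$
\rho=p^{(1-q)/2}\prod_{j=1}^q(1+|\la_j(p)|)\ <\ p^{(2-q)/4}\ \le\ 1.
$$
Lemma \ref{lem:cont} yields $\|w\|^2=\ip{u,w}=0$, a contradiction.
\qed

{\bf Remark.}
In \cite{De} this conclusion is deduced from Theorem 1.4.4 there, which is stated for the tensor product of any two non-trivial irreducible unitary representations of $\PGL_2(\A_S)$, with $S$ an infinite set of primes.
That statement needs an additional hypothesis: if the two representations factor through $\PGL_2(\Q_p)$ and $\PGL_2(\Q_\ell)$ with $p\ne\ell$, their tensor product is irreducible.
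For cusp forms, Lemma \ref{lem:prime} supplies what is needed.

\end{document}
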